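\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lambda_\sharp}

\title{Honeycomb Lattice Potentials with Dirac Points\\ at Every Non-zero Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a honeycomb lattice potential whose lowest Fourier coefficient is non-zero. Fefferman and Weinstein proved that $-\Delta+\eps V$ has a Dirac point unless $\eps$ lies in a countable exceptional set, and asked whether this set can be reduced to $\{0\}$. We prove that it can for every non-zero potential built from smooth, radial, non-overlapping atoms. No condition on a Fourier coefficient, or on the sign or depth of the atoms, is needed, and there are infinitely many Dirac points at each $\eps\neq0$. The same conclusion holds under two explicit conditions on the Fourier coefficients, which are met by a dense set of honeycomb lattice potentials. We also construct small potentials which satisfy the Fefferman--Weinstein hypothesis and have no Dirac point at the vertices below a prescribed energy.
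\end{abstract}

\section{Introduction and Outline}

This article concerns the Schr\"odinger operators
\[
H^{(\eps)}=-\Delta+\eps V(x),\qquad x\in\R^2,\quad \eps\in\R,
\]
where $V$ is a \emph{honeycomb lattice potential}: a smooth real function which is periodic with respect to an equilateral triangular lattice, even, and invariant under rotation by $2\pi/3$. They are the standard one-electron models of graphene and of its optical analogues. At a vertex $K_\star$ of the hexagonal Brillouin zone, two dispersion surfaces may meet in a cone,
\begin{equation}\label{cone}
\mu_\pm(k)=\mu\pm|\ls|\,|k-K_\star|\,\bigl(1+O(|k-K_\star|)\bigr),\qquad \ls\ne0 .
\end{equation}
Such a \emph{Dirac point} is the starting point for the theory of wave packets and edge states in these media.

Fefferman and Weinstein \cite[Theorem 5.1]{FW} proved that if the Fourier coefficient $V_{1,1}$ is non-zero, then $H^{(\eps)}$ has a Dirac point for all $\eps$ outside a countable closed set. Let $\cC(V)$ denote the set of couplings at which no eigenvalue has the properties asserted in parts 1 and 2 of their theorem; see Definition \ref{def:dirac}. They asked in \cite[Section 1]{FW} whether $\cC(V)=\{0\}$. The question matters because a theorem with an unspecified exceptional set does not apply to any one given operator. Recent work such as \cite{AW} therefore takes the existence of a Dirac point as an assumption.

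Earlier results are of two kinds:
\begin{enumerate}
\item \emph{Weak potentials and analytic continuation.} Small $\eps$ is treated in \cite{Gr,FW}. Continuation in $\eps$ shows that the exceptional set is discrete \cite[Appendix D]{FLW1}; see \cite{BC,DL} for other approaches and extensions. This method does not locate the exceptional values.
\item \emph{Strong binding.} For a class of potentials made of compactly supported wells, the two lowest bands meet at Dirac points for all sufficiently large couplings \cite{FLW2}. By \cite[Remark 1.1]{FLW2}, the cone among the three lowest bands can be lost at an intermediate coupling. This leaves open whether other Dirac points exist at that coupling.
\end{enumerate}

Our aim is to find Dirac points at a \emph{prescribed} coupling. We keep $\eps$ fixed and use the energy as the large parameter. The main results are:
\begin{enumerate}
\item \emph{Theorem \ref{thm:main}: if the Fourier coefficients of $V$ have a subexponential envelope which is attained infinitely often along a suitable lattice direction, and an explicit non-resonance condition holds, then $H^{(\eps)}$ has infinitely many Dirac points for every $\eps\ne0$. In particular $\cC(V)=\{0\}$.} The hypotheses do not involve $\eps$, and they hold on a dense set of honeycomb lattice potentials.
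\item \emph{Theorem \ref{thm:atoms}: the hypotheses hold for every potential obtained by placing non-overlapping copies of a non-zero, smooth, radial function at the sites of the honeycomb.} For these potentials both the condition $V_{1,1}\neq0$ and the non-zero exceptional couplings are removed from the theorem of \cite{FW}.
\item \emph{Theorem \ref{thm:none}: for every $E$ there are arbitrarily small honeycomb lattice potentials with $V_{1,1}\ne0$ and no Dirac point at the vertices below energy $E$.} Thus the question of \cite{FW} has a negative answer in any fixed range of energies.
\end{enumerate}
We do not decide whether $\cC(V)=\{0\}$ for \emph{all} $V$ with $V_{1,1}\ne0$. In particular, Theorem \ref{thm:main} does not apply to real-analytic potentials. It also gives no bound on the energy of the first Dirac point.

The proof draws on several known ideas. One-dimensional ``directional'' operators govern the resonant high-energy eigenvalues of periodic operators, as in \cite{ERT,FKT}. The comparison of eigenvalue splittings with Fourier coefficients in weighted norms comes from the theory of Hill's equation \cite{KM,DM}. Our resolvent bound uses the method of limit operators \cite{RRS}. The passage from an eigenvalue to the cone \eqref{cone} is \cite[Theorem 4.1]{FW}.

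Section \ref{sec:fourier} rewrites the eigenvalue problem on a lattice of frequencies, and Section \ref{sec:lines} studies its restriction to lines in that lattice. The main theorems are stated in Section \ref{sec:main}. Section \ref{sec:res} shows that different lines rarely share an eigenvalue. Section \ref{sec:red} reduces the problem to six Fourier modes, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Atomic potentials are treated in Section \ref{sec:atoms}. Appendix \ref{sec:none} contains Theorem \ref{thm:none}.

\subsection{Notation}
\begin{enumerate}
\item We identify $\R^2$ with $\C$; $x\cdot y$ is the Euclidean scalar product.
\item $\tau=e^{2\pi i/3}$, $\UU$ is the group of sixth roots of unity, and $Rx=\bar\tau x$.
\item $\delta_l$ is the sequence equal to $1$ at $l$ and $0$ elsewhere.
\item Constants $C$ may depend on the potential, and on the weight $g$ and vector $\be$ introduced below. They never depend on the integers $j$ and $t$.
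\end{enumerate}

\section{Honeycomb Lattice Potentials and Fourier Analysis}\label{sec:fourier}

\subsection{The frequency lattice}
We scale the period lattice $\Lambda$ so that its dual is $\Lambda^*=\Z[\tau]$. A honeycomb lattice potential is then a series
\[
V(x)=\sum_{m\in\Lambda^*}V_me^{im\cdot x},\qquad V_m\in\R,\quad V_{um}=V_m\quad(u\in\UU),
\]
with rapidly decreasing coefficients. The coefficient $V_{1,1}$ of \cite{FW} is our $V_1$. Subtracting a constant, we always assume $V_0=0$.

The point $K=i/\sqrt3$ is a vertex of the Brillouin zone. The space $L^2_K$ of $K$-pseudo-periodic functions is spanned by the $e^{il\cdot x}$ with $l$ in
\begin{equation}\label{LL}
\LL=K+\Lambda^*=\frac{i}{\sqrt3}\bigl(1+\sqrt{-3}\,\Z[\tau]\bigr)
=\Bigl\{\frac a2+\frac{ib}{2\sqrt3}:\ a\equiv b\ (\mathrm{mod}\ 2),\ b\equiv2\ (\mathrm{mod}\ 3)\Bigr\}.
\end{equation}
Note that $R\LL=\LL$, that $\LL\cap(-\LL)=\emptyset$, and that $|l|^2\in\frac13+\Z$ on $\LL$. We identify $L^2_K$ with $\ell^2(\LL)$. Then $H=-\Delta+V$ is the real symmetric matrix
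\[
(Hu)_l=|l|^2u_l+\sum_{l'\in\LL}V_{l-l'}u_{l'} .
\]
It commutes with the rotation $\cR\delta_l=\delta_{Rl}$, whose eigenspaces are denoted $L^2_{K,\sigma}$, $\sigma\in\{1,\tau,\bar\tau\}$. Complex conjugation of sequences commutes with $H$ and exchanges $L^2_{K,\tau}$ with $L^2_{K,\bar\tau}$.

\subsection{Dirac eigenvalues}
\begin{definition}\label{def:dirac}
A real number $\mu$ is a \emph{Dirac eigenvalue} of $H$ if
\begin{itemize}
\item[(h1)] $\mu$ is a simple eigenvalue of $H$ on $L^2_{K,\tau}$, with unit eigenvector $\Phi$;
\item[(h2)] $\mu$ is not an eigenvalue of $H$ on $L^2_{K,1}$;
\item[(h3)] the complex number $\ls=\sum_{l\in\LL}\Phi_l^2\,l$ is non-zero.
\end{itemize}
We let $\cC(V)$ be the set of real $\eps$ for which $H^{(\eps)}$ has no Dirac eigenvalue.
\end{definition}

These are the hypotheses of \cite[Theorem 4.1]{FW}, in our notation. By that theorem, a Dirac eigenvalue gives two dispersion surfaces of the form \eqref{cone} near every vertex $K_\star$. Clearly $0\in\cC(V)$, since (h2) fails for all eigenvalues of $-\Delta$.

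\subsection{Weights}
A \emph{weight} is a function
\[
g(s)=(1+s)^{-3}e^{-\omega(s)},\qquad s\ge0,
\]
where $\omega\ge0$ is concave and non-decreasing, and $\omega(s)/s\to0$ as $s\to\infty$. We write $g(m)=g(|m|)$ for $m\in\C$. Since $\omega$ is subadditive and $\omega(s+1)-\omega(s)\to0$,
\begin{equation}\label{W1}
g(m)g(m')\le g(m+m'),\qquad \lim_{|m|\to\infty}\frac{g(m+m')}{g(m)}=1,
\end{equation}
the limit being uniform for bounded $m'$. Moreover, for $m\in\Lambda^*$ and $L\geq1$,
\begin{equation}\label{W2}
\sum_{m'\in\Lambda^*}g(m')g(m-m')\le Cg(m),\qquad
\sum_{|m'|>L,\ |m-m'|>L}g(m')g(m-m')\le \frac CL\,g(m).
\end{equation}
To see this, bound the product of the exponential factors by $e^{-\omega(|m|)}$, note that one of $|m'|$, $|m-m'|$ is at least $|m|/2$, and sum the remaining power.

\section{Spectral properties of $H$ on lattice lines}\label{sec:lines}

A non-zero vector $n\in\Lambda^*$ is \emph{primitive} if $\R n\cap\Lambda^*=\Z n$. For such $n$ put
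\[
Q_n=\sum_{a\in\Z\setminus\{0\}}V_{an}^2 .
\]
A \emph{lattice line} with direction $n$ is a set $\ell=l+\Z n$, where $l\in\LL$. We write $y_\ell$ for the distance from the origin to the straight line containing $\ell$, and $H_\ell$ for the compression of $H$ to sequences supported on $\ell$.

\subsection{Large eigenvalues}
The following expansion is classical. We include the proof because we need uniformity in $\ell$.

\begin{lemma}\label{lem:wkb}
Every eigenvalue of $H_\ell$ larger than $y_\ell^2+C$ has the form
\[
|l|^2+\frac{Q_n}{4\xi^2}+O(|\xi|^{-3}),\qquad\text{where } l\in\ell,\quad \xi=l\cdot n/|n|,\quad |l|^2=y_\ell^2+\xi^2 .
\]
Here $|\xi|\geq 1$, and the constants are independent of $\ell$.
\end{lemma}

\begin{proof}
The operator $H_\ell-y_\ell^2$ is $-d^2/dx^2+q$, acting on the span of the corresponding $e^{i\xi x}$, with $q(x)=\sum_aV_{an}e^{ia|n|x}$. The function $q$ has mean zero and period at most $2\pi$, and each of its derivatives is bounded uniformly in $n$. For real $\nu$ with $|\nu|$ large, let $\psi=\exp(i\int_0^x\rho)$, where
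\[
\rho=\nu-\frac q{2\nu}-\frac{iq'}{4\nu^2}+\frac{q''-q^2}{8\nu^3}.
\]
Then $\rho^2-i\rho'=\nu^2-q+O(|\nu|^{-3})$, so $-\psi''+q\psi-\nu^2\psi=O(|\nu|^{-3})$. Choose $\nu$ so that the mean of $\rho$, which is $\nu-Q_n/(8\nu^3)$, equals $\xi$. Then $e^{-i\xi x}\psi$ is periodic and equals $1+O(|\xi|^{-1})$, and $\nu^2=\xi^2+Q_n/(4\xi^2)+O(\xi^{-6})$.

By the min-max principle, the eigenvalues differ from the numbers $\xi^2$, both taken in increasing order, by at most $\sup|q|$. Large values $\xi^2$ with $\xi$ of the same sign are at least $|\xi|$ apart. Hence the large $\xi^2$ form isolated groups of one or two, each accounting for the same number of eigenvalues. The corresponding functions $\psi$ are almost orthogonal, so they locate all of these eigenvalues up to $O(|\xi|^{-3})$.
\end{proof}

\subsection{A line through two frequencies of equal length}\label{sec:l0}
Fix a primitive vector $\be$ with $3\nmid|\be|^2$. Assume that $Q_\be>0$ and that $|V_m|\le Cg(m)$ for a weight $g$. Changing the sign of $\be$ if necessary, we have $\be\equiv1$ modulo $\sqrt{-3}$. Then $\be\LL\subset\LL$ and $\bar\be\LL\subset\LL$.

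A pair $(j,t)$ of positive integers is \emph{admissible} if $X=2t+j$ is not divisible by $3$. Let $X_*$ be whichever of $\pm X$ is congruent to $2$ modulo $3$, and set
\[
k_\pm=\be\Bigl(\pm\frac j2+\frac{iX_*}{2\sqrt3}\Bigr)\in\LL,\qquad \kappa=|k_\pm|^2,\qquad \ell_0=k_++\Z\be .
\]
Since $1+\bar\tau=-\tau$ and $(1-\bar\tau)i/\sqrt3=\tau$, we have
\[
k_+-k_-=j\be,\qquad k_\pm-Rk_\mp=\tau\be\,\frac{X_*\mp j}2,\qquad |k_\pm-Rk_\pm|=\frac{|\be|}2\sqrt{X^2+3j^2}.
\]
Thus $|p'-Rp|=t|\be|+O(j)$ for $p,p'\in\{k_+,k_-\}$, and
\begin{equation}\label{bc}
V_{k_+-Rk_-}+V_{k_--Rk_+}=V_{t\be}+V_{(t+j)\be}.
\end{equation}

The matrix $H_{\ell_0}-\kappa$ does not depend on $t$. Its diagonal entries are $|\be|^2(a^2-j^2/4)$, $a\in j/2+\Z$. They vanish at $k_\pm$ and have modulus at least $j-1$ elsewhere. The matrix commutes with the reflection $a\mapsto-a$. So for $j\ge j_0$, with $j_0$ large, it has exactly two eigenvalues in $[-j/2,j/2]$: an eigenvalue $\theta_+$ with even eigenvector, and an eigenvalue $\theta_-$ with odd eigenvector. By Lemma \ref{lem:wkb},
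\begin{equation}\label{theta}
\theta_\pm=\frac{Q_\be}{j^2|\be|^2}+O(j^{-3})\in(0,1).
\end{equation}
We call $j\geq j_0$ \emph{open} if $\theta_+\ne\theta_-$. We shall increase $j_0$ finitely many times.

Let $\theta\in\{\theta_+,\theta_-\}$ and $p\in\{k_+,k_-\}$. Off $k_\pm$, the diagonal of $H_{\ell_0}-\kappa-\theta$ has modulus at least $j/2$. A Neumann series gives a unique bounded sequence $\zeta^p$ on $\ell_0$, vanishing at $k_\pm$, such that $(H_{\ell_0}-\kappa-\theta)(\delta_p+\zeta^p)$ is supported on $\{k_+,k_-\}$. It is real, and by \eqref{W2},
\begin{equation}\label{zeta}
|\zeta^p_l|\le \frac Cj\,g(l-p).
\end{equation}
Define the $2\times2$ matrix $\mathcal M(\theta)_{p'p}=\bigl((H_{\ell_0}-\kappa-\theta)(\delta_p+\zeta^p)\bigr)_{p'}$.

\begin{lemma}\label{lem:open}
If $j$ is open, the kernel of $\mathcal M(\theta_\pm)$ is spanned by $(1,\pm1)$. If $j\geq j_0$ is not open, then $|V_{j\be}|\le Cg(j\be)/j$.
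\end{lemma}

\begin{proof}
Restriction to $\{k_+,k_-\}$ maps $\ker(H_{\ell_0}-\kappa-\theta)$ isomorphically onto $\ker\mathcal M(\theta)$. This proves the first assertion. If $\theta_+=\theta_-$, it gives $\mathcal M(\theta)=0$. The off-diagonal entry of this matrix is $V_{j\be}+O(g(j\be)/j)$, by \eqref{W2} and \eqref{zeta}.
\end{proof}

\section{Main Theorem: Dirac points at every non-zero coupling}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $V$ be a honeycomb lattice potential. Suppose that there are a weight $g$ and a primitive vector $\be\in\Lambda^*$, with $3\nmid|\be|^2$, such that
\begin{itemize}
\item[\rm(A1)] $\displaystyle\sup_{m\in\Lambda^*}\frac{|V_m|}{g(m)}<\infty$ \ and \ $\displaystyle\limsup_{t\to\infty,\ t\in\Z\setminus3\Z}\frac{|V_{t\be}|}{g(t\be)}>0$;
\item[\rm(A2)] $Q_n\ne Q_\be$ for every primitive $n\notin\UU\be$ such that $|n|/|\be|$ is rational.
\end{itemize}
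Then for every real $\eps\neq0$ the operator $H^{(\eps)}$ has a sequence of Dirac eigenvalues $\mu\to\infty$, along which $|\ls|/\sqrt\mu\to1$. In particular, $\cC(V)=\{0\}$.
\end{theorem}

In our normalization the sites of the honeycomb are $\pm d+\Lambda$, where $d=4\pi/3$ is the distance between neighboring sites.

\begin{theorem}\label{thm:atoms}
Let $W\in C^\infty(\R^2)$ be real, radial, not identically zero, and supported in a disc $|x|\le r_0$ with $r_0<d/2$. Then the potential
\[
V(x)=\sum_{v\in\Lambda}\bigl(W(x-v-d)+W(x-v+d)\bigr)
\]
satisfies {\rm(A1)} and {\rm(A2)} with $\be=1$. Hence $H^{(\eps)}$ has infinitely many Dirac eigenvalues for every $\eps\ne0$. The same is true of the triangular lattice potential $\sum_{v\in\Lambda}W(x-v)$.
\end{theorem}

\begin{remark}
Take $\be=1$. In the notation of \cite{FW}, the lower bound in (A1) then concerns only a subsequence of the coefficients $V_{t,t}$. Condition (A2) concerns only the primitive vectors of integer length greater than one, and it excludes at most countably many values of $V_{1,1}$ when the other coefficients are fixed.

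Condition (A1) is unaffected by adding a real-analytic honeycomb lattice potential. It holds if $|V_m|$ is comparable to $\exp(-|m|^\alpha)$ for large $m$, with $0<\alpha<1$; take $\omega(s)=(s+s_0)^\alpha-3\log(s+s_0)$ with $s_0$ large. Given any honeycomb lattice potential, we may truncate its Fourier series, add a small multiple of $\sum_m e^{-\sqrt{|m|}}e^{im\cdot x}$, and slightly change $V_{1,1}$. Thus the hypotheses of Theorem \ref{thm:main} hold on a $C^\infty$-dense set.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Both hypotheses are invariant under $V\mapsto\eps V$, so we take $\eps=1$. By (A1) the assumptions of Section \ref{sec:l0} hold.

Fix a large open $j$ and let $t\to\infty$. Unless another lattice line resonates with $\ell_0$, the two eigenvalues $\kappa+\theta_\pm$ of $H_{\ell_0}$ produce eigenvalues of $H$ satisfying (h1) and (h3). If both violate (h2), we show that
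\[
V_{t\be}\approx-V_{(t+j)\be}
\]
on the scale $g(t\be)$. Finally we find three coefficients of size $g(t\be)$ such that this relation applies to each pair. Three non-zero numbers cannot be pairwise opposite, so (h2) must hold infinitely often.

\section{Resonances between lattice lines}\label{sec:res}

An admissible pair $(j,t)$ with $j\ge j_0$ is \emph{resonant} if $\kappa+\theta_+$ or $\kappa+\theta_-$ is an eigenvalue of $H_\ell$ for some lattice line $\ell$ other than $\ell_0$, $R\ell_0$, $R^2\ell_0$.

We use Siegel's theorem \cite{Si}: if $f\in\Z[X]$ has degree at least three and distinct roots, then $Y^2=f(X)$ has finitely many integer solutions.

\begin{lemma}\label{lem:res}
Assume {\rm(A2)}, and let $j_0$ be large. Fix $j,j'\ge j_0$ and an integer $h\ne0$. There are only finitely many $t,t'$ such that $(j,t)$ and $(j',t')$ are both resonant and $(2t'+j')-(2t+j)=h$.
\end{lemma}

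\begin{proof}
\emph{Step 1: a resonance gives a quadratic equation.} Let $\kappa+\theta$, with $\theta\in\{\theta_+,\theta_-\}$, be an eigenvalue of $H_\ell$, where $\ell$ has direction $n$. The diagonal entries of $H_\ell$ lie in $\kappa+\Z$. Hence $\sum_a|V_{an}|\ge\operatorname{dist}(\theta,\Z)>0$, which confines $n$ to a finite set depending on $j$. By Lemma \ref{lem:wkb}, eigenvalues far above $y_\ell^2$ are close to $\kappa+\Z$. Since also $H_\ell\ge y_\ell^2-C$, the number $\kappa-y_\ell^2$ is bounded in terms of $j$. So is $y_\ell^2-y_{\ell_0}^2$, because $\kappa-y_{\ell_0}^2=j^2|\be|^2/4$.

For $l\in\ell$, the number $Y=2\sqrt3\,\operatorname{Im}(l\bar n)$ is an integer, and
\[
y_\ell^2=\frac{Y^2}{12|n|^2},\qquad y_{\ell_0}^2=\frac{|\be|^2X^2}{12},\qquad X=2t+j .
\]
Therefore
\begin{equation}\label{pell}
Y^2=NX^2+c,\qquad N=|n|^2|\be|^2,
\end{equation}
where the pair of integers $(N,c)$ lies in a finite set depending on $j$.

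\emph{Step 2: $c\ne0$ for a resonance.} Suppose $c=0$. Then $|n|/|\be|$ is rational and $y_\ell=y_{\ell_0}$. Lemma \ref{lem:wkb} gives $l\in\ell$ with
\[
\kappa+\theta=|l|^2+\frac{Q_n}{4\xi^2}+O(|\xi|^{-3}),\qquad \xi^2=\frac{j^2|\be|^2}4+O(1).
\]
By \eqref{theta}, the integer $|l|^2-\kappa$ is $O(j^{-2})$, so it vanishes. Hence $\xi^2=j^2|\be|^2/4$, and \eqref{theta} gives $Q_n=Q_\be+O(1/j)$. Now $Q_n\to0$ as $|n|\to\infty$, while $Q_\be>0$. Thus the numbers $|Q_n-Q_\be|$ occurring in (A2) have a positive lower bound. For $j_0$ large we conclude that $n\in\UU\be$.

After applying a power of $R$, the line $\ell$ has direction $\be$, and $2\sqrt3\,\operatorname{Im}(l\bar\be)=\pm|\be|^2X_*$ on it. Since $l\bar\be\in\LL$ and $|\be|^2\equiv1$ modulo $3$, \eqref{LL} forces the plus sign. So $\ell=\ell_0$, which is excluded in the definition of resonance.

\emph{Step 3: two resonances.} It remains to show that $NX^2+c$ and $N'(X+h)^2+c'$, with $c,c'\ne0$, are both squares for only finitely many positive integers $X$. If the two polynomials have no common root, apply Siegel's theorem to their product. Otherwise the common root is rational, since they are not proportional. Then both split over $\mathbb Q$, and together they have three distinct roots. Clear denominators. The values of the two linear factors of either polynomial have bounded greatest common divisor, so each value is a square times an integer from a finite set. Apply Siegel's theorem to the finitely many resulting multiples of the product of the three distinct linear factors.
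\end{proof}

\section{Reduction to six Fourier modes}\label{sec:red}

In this section $j\ge j_0$ is fixed and open, and $t\to\infty$ through values for which $(j,t)$ is admissible and not resonant. Fix $\theta\in\{\theta_+,\theta_-\}$ and real numbers
\[
\mu=\mu(t)=\kappa+\theta+o(1).
\]
Let $S=\{R^ak_\pm:a=0,1,2\}$, and let $H'$ be the compression of $H$ to $\ell^2(\LL\setminus S)$. Let $p$ denote one of $k_+$, $k_-$. For $0\le\eta\le1$ put
\[
G(l)=g(l-p)+\eta,\qquad \|w\|_G=\sup_l|w_l|/G(l).
\]

\subsection{Local limits}
Suppose that $w$, $f$ and $\eta$ depend on $t$, and that
\begin{equation}\label{wf}
w=0\ \text{on }S,\qquad (H-\mu)w=f\ \text{off }S,\qquad \|w\|_G\le A,\qquad \limsup\|f\|_G\le B .
\end{equation}
Choose centers $l=l(t)\in\LL$ such that either $l=p$ or $|l-p|\to\infty$. Put $\gamma=1$ in the first case and $\gamma=G(l)$ in the second. Along a subsequence, the limits
\[
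z_m=\lim w_{l+m}/\gamma,\qquad d_m=\lim\bigl(|l+m|^2-\kappa\bigr)\in\Z\cup\{\pm\infty\}
\]
exist for all $m\in\Lambda^*$, and each statement ``$l+m\in S$'' is eventually true or eventually false. By \eqref{W1}, $z$ is bounded. We write $z^\circ$ for the limit at the center $p$, which we may assume to exist along the same subsequence. Let $D=\{m:d_m\text{ is finite}\}$. Call the center \emph{principal} if $l+m\in S$ for some fixed $m$.

\begin{lemma}\label{lem:limit}
After passing to a further subsequence, the following hold.
\begin{itemize}
\item[\rm(a)] Either $D$ has at most one point, or $\ell=l+D$ is a lattice line and $H_\ell-\kappa$ is eventually independent of $t$. The center is principal if and only if $l+D$ is one of the lines $R^a\ell_0$.
\item[\rm(b)] $z$ vanishes off $D$. For $m\in D$ with $l+m\notin S$,
\[
(d_m-\theta)z_m+\sum_{m'}V_{m-m'}z_{m'}=s_m,
\]
where $s_m=\lim f_{p+m}$ if $l=p$, and $|s_m|\le B+C\sum_{m'}|z^\circ_{m'}|$ otherwise.
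\item[\rm(c)] At a principal center, $\sup|z_m|\le(C/j)\sup|s_m|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $m\ne m'$ lie in $D$, then $|l|\to\infty$ while $l\cdot(m-m')$ stays bounded. So all such differences are parallel to one primitive $n$, and $l\cdot n$ is bounded. Hence $D=m+\Z n$. Two consecutive diagonal entries of $H_\ell-\kappa$ determine the others. They are convergent sequences of integers, so they are eventually constant. For the center $R^ak_\pm$ we have $D=\Z R^a\be$. Conversely, points of $R^a\ell_0$ at which $|l|^2-\kappa$ is bounded lie at bounded distance from $S$.

(b) By \eqref{W2} and \eqref{wf}, $(|l+m|^2-\mu)w_{l+m}/\gamma$ is bounded for fixed $m$. Thus $z=0$ off $D$. For $l=p$ the equation follows by dominated convergence. In the other case split $\gamma^{-1}\sum_{l'}V_{l+m-l'}w_{l'}$ into three parts. The terms with $|l'-l-m|\le L$ converge to the corresponding terms of $\sum V_{m-m'}z_{m'}$. The terms with $|l'-p|\le L$ contribute at most $C\sum|z^\circ_{m'}|$ in the limit, by \eqref{W1}. The rest contribute at most $CA/L$, by \eqref{W2} and $\sum_{|m'|>L}g(m')\le C/L$. Let $L\to\infty$.

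(c) At a principal center, $z_m=0$ when $l+m\in S$, and $|d_m-\theta|\ge j/2$ at the other points of $D$. Take $j_0\ge4\sum|V_m|$.
\end{proof}

\subsection{The reduced matrix}
\begin{lemma}\label{lem:apriori}
There is a constant $A$, which may depend on $j$ and on the sequence $\mu(t)$, such that
\[
\|w\|_G\le A\,\|(H'-\mu)w\|_G
\]
for all large $t$, all $0<\eta\le1$ and all bounded $w$ on $\LL\setminus S$.
\end{lemma}

\begin{proof}
Otherwise \eqref{wf} holds along a subsequence with $\|w\|_G=1$ and $B=0$. Lemma \ref{lem:limit}(c) gives $z^\circ=0$. Choose $l$ with $|w_l|\ge G(l)/2$. Since $z^\circ=0$, we have $|l-p|\to\infty$. The limit at this center has $z_0\ne0$, so $0\in D$, and it has $s=0$. By (c) the center is not principal.

If $D=\{0\}$, then $(d_0-\theta)z_0=0$. This is impossible because $\theta\notin\Z$. So $\ell=l+D$ is a lattice line different from the $R^a\ell_0$, and $z$ is a bounded solution of $(H_\ell-\kappa-\theta)z=0$. As $d_m$ grows quadratically along $D$, the solution is square summable. Hence $(j,t)$ is resonant, a contradiction.
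\end{proof}

The self-adjoint operator $H'$ has compact resolvent, so $H'-\mu$ is invertible for large $t$. For each $p'\in S$ there is therefore a unique $u^{p'}\in\ell^2(\LL)$ such that $u^{p'}=\delta_{p'}$ on $S$ and $(H-\mu)u^{p'}=0$ off $S$. The Schur complement
\[
M_{p''p'}=\bigl((H-\mu)u^{p'}\bigr)_{p''},\qquad p',p''\in S,
\]
is real, symmetric and invariant under $R$. Restriction to $S$ identifies $\ker(H-\mu)$ with $\ker M$. Define $2\times2$ matrices, indexed by $p',p\in\{k_+,k_-\}$, by
\[
M^\circ_{p'p}=M_{p'p},\qquad N_{p'p}=M_{p',Rp},\qquad N^\circ_{p'p}=V_{p'-Rp}.
\]
For $x\in\C^2$ put $\psi=x_+u^{k_+}+x_-u^{k_-}$. The solutions of $H\Phi=\mu\Phi$ in $L^2_{K,\sigma}$ are exactly the vectors
\begin{equation}\label{sector}
\Phi=\sum_{a=0}^2\sigma^{-a}\cR^a\psi\quad\text{with}\quad M^\sigma x=0,\qquad\text{where } M^\sigma=M^\circ+\bar\sigma N+\sigma N^{T}.
\end{equation}

\begin{lemma}\label{lem:matrix}
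As $t\to\infty$, the quantity $\sup_l|u^p_l|/g(l-p)$ stays bounded, and $u^p-\delta_p-\zeta^p\to0$ at $p+m$ for each fixed $m$. Moreover,
\[
M^\circ\to\mathcal M(\theta),\qquad \limsup\frac{\|N-N^\circ\|}{g(t\be)}\le\frac Cj .
\]
\end{lemma}

\begin{proof}
The sequence $w=u^p-\delta_p$ solves $(H'-\mu)w=f$, with $f_l=-V_{l-p}$. Apply Lemma \ref{lem:apriori} and let $\eta\to0$. We obtain \eqref{wf} with $\eta=0$, $B=C$ and a new constant $A$. By Lemma \ref{lem:limit}(b) and the uniqueness of $\zeta^p$, every limit at the center $p$ is $z^\circ_m=\zeta^p_{p+m}$, where $\zeta^p$ is extended by zero. Dominated convergence gives $M^\circ\to\mathcal M(\theta)$. By \eqref{zeta}, $\sum|z^\circ_m|\le C/j$.

Now let $p'$ be one of the four points of $S\setminus\{k_+,k_-\}$. It is a principal center, and $g(p'-p)/g(t\be)\to1$. By Lemma \ref{lem:limit}(b),(c), every limit $z$ at $p'$ satisfies $\sup|z_m|\le C/j$. Splitting the sum
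\[
M_{p'p}-V_{p'-p}=\sum_lV_{p'-l}w_l
\]
into three parts as before, we find along the subsequence that
\[
\limsup\frac{|M_{p'p}-V_{p'-p}|}{g(t\be)}\le C\sup|z_m|+C\sum|z^\circ_m|\le\frac Cj .
\]
Every subsequence has a further subsequence with this property. Since $M$ is symmetric, the bound on $N-N^\circ$ follows.
\end{proof}

\subsection{The three conditions}
\begin{proposition}\label{prop:key}
Let $j\ge j_0$ be open, and let $t\to\infty$ through admissible non-resonant values. For large $t$, the operator $H$ has eigenvalues $\mu_\pm=\kappa+\theta_\pm+o(1)$ which satisfy {\rm(h1)} and {\rm(h3)}, with $|\ls|/\sqrt{\mu_\pm}\to1$. If both violate {\rm(h2)} for all large $t$, then
\[
\limsup\frac{|V_{t\be}+V_{(t+j)\be}|}{g(t\be)}\le\frac Cj .
\]
\end{proposition}

\begin{proof}
\emph{Existence.} Fix $\theta=\theta_\pm$ and let $x^\pm=(1,\pm1)/\sqrt2$. Let $\varphi$ be the real eigenvector of $H_{\ell_0}$ with eigenvalue $\kappa+\theta$ whose restriction to $\{k_+,k_-\}$ is $x^\pm$. In the coordinate $m=l-k_+$, both $\varphi$ and $r=(H-\kappa-\theta)\varphi$ are fixed square summable sequences, and $r$ vanishes on $\ell_0$. For fixed $m\notin\Z\be$ we have $\bigl||k_++m|^2-\kappa\bigr|\to\infty$. So if $L\to\infty$ slowly enough, then
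\[
\tilde\varphi=\varphi-\sum_{l\notin\ell_0,\ |l-k_+|\le L}\frac{r_l}{|l|^2-\kappa-\theta}\,\delta_l
\]
satisfies $\|\tilde\varphi-\varphi\|\to0$ and $\|(H-\kappa-\theta)\tilde\varphi\|\to0$. The norm of its projection onto $L^2_{K,\tau}$ tends to $\|\varphi\|/\sqrt3$. Hence $H$ has an $L^2_{K,\tau}$-eigenvalue $\mu_\pm=\kappa+\theta+o(1)$. We apply the preceding lemmas with $\mu=\mu_\pm$.

\emph{Condition (h1).} For each $\sigma$ we have $M^\sigma\to\mathcal M(\theta)$, and this limit has rank one by Lemma \ref{lem:open}. So $\ker M^\tau$ is one-dimensional. It is spanned by a unit vector $x$ which tends to $x^\pm$.

\emph{Condition (h3).} Form $\psi$ and $\Phi$ from $x$ as in \eqref{sector}. By Lemma \ref{lem:matrix}, in the coordinate $m=l-k_+$ the sequence $\psi$ tends pointwise to $\varphi$ and is dominated by a multiple of $(1+|m|)^{-3}$. The cross terms between different $\cR^a\psi$ are therefore negligible. Since $\tau^{-2a}R^al=l$ and $\varphi$ is real,
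\[
\|\Phi\|^2=3\|\varphi\|^2+o(1),\qquad
\sum_l\Phi_l^2\,l=3\sum_l\psi_l^2\,l+o(|k_+|)=3k_+\bigl(\|\varphi\|^2+o(1)\bigr).
\]
After normalization, $|\ls|/\sqrt\kappa\to1$.

\emph{Condition (h2).} Suppose that $\mu_\pm$ is also an $L^2_{K,1}$-eigenvalue. Then $M^1x'=0$ for a unit vector $x'$, which we may take to tend to $x^\pm$. As $M^1$ is Hermitian,
\[
0=\langle x',(M^1-M^\tau)x\rangle=\bigl\langle x',\bigl((1-\bar\tau)N+(1-\tau)N^T\bigr)x\bigr\rangle .
\]
Because $N=O(g(t\be))$, the right side equals $3\langle x^\pm,Nx^\pm\rangle+o(g(t\be))$. By Lemma \ref{lem:matrix},
\[
\limsup\frac{|\langle x^\pm,N^\circ x^\pm\rangle|}{g(t\be)}\le \frac Cj .
\]
The matrix $N^\circ$ is the same for both signs, and by \eqref{bc},
\[
\langle x^+,N^\circ x^+\rangle-\langle x^-,N^\circ x^-\rangle=V_{t\be}+V_{(t+j)\be}.\qedhere
\]
\end{proof}

\section{Proof of Main Theorem \ref{thm:main}}\label{sec:proof}

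Suppose that the conclusion is false. Then, in every application of Proposition \ref{prop:key}, both $\mu_+$ and $\mu_-$ violate (h2) for all large $t$.

By (A1), \eqref{W1} and a diagonal argument, there is an infinite set $T$ of positive integers, all in the same non-zero class modulo $3$, such that
\[
F(a)=\lim_{t\in T,\ t\to\infty}\frac{V_{(t+a)\be}}{g(t\be)}
\]
exists for all $a\in\Z$, and $F(0)\ne0$. Lemma \ref{lem:open} shows that
\begin{equation}\label{O}
F(a)\ne0\quad\Longrightarrow\quad t+a\ \text{ is open for all large }t\in T .
\end{equation}

Consider the pairs of integers $a<b$ with $b-a\ge j_0$ and $3\nmid2t+a+b$ for $t\in T$. For these, $(b-a,\,t+a)$ is admissible when $t$ is large. Thinning $T$ again, we may assume that each such pair is either resonant for all large $t\in T$, or non-resonant for all large $t\in T$. By Lemma \ref{lem:res}, all pairs of the first kind have the same sum $a+b$. So Proposition \ref{prop:key} gives a number $a_0$ such that
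\begin{equation}\label{Rel}
|F(a)+F(b)|\le\frac C{b-a}\qquad\text{if }b-a\text{ is open},\quad 3\nmid2t+a+b,\quad a+b<-a_0 .
\end{equation}

Choose $\alpha\in T$ large. It is open by \eqref{O}. Then \eqref{Rel} applies to $(a,b)=(-\alpha,0)$ and shows that $F(-\alpha)\ne0$. By \eqref{O}, we can now choose $\beta\in T$, with $\beta\ge2\alpha$, such that $\beta$ and $\beta-\alpha$ are both open. The three pairs
\[
(a,b)=(-\beta,0),\qquad(-\beta,\alpha-\beta),\qquad(\alpha-\beta,0)
\]
have the open differences $\beta$, $\alpha$ and $\beta-\alpha$. The corresponding numbers $2t+a+b$ are congruent to $t$, $t$ and $2t$ modulo $3$, and in each case $a+b\le-\alpha$. So \eqref{Rel} applies to all three, and
\[
2F(0)=\bigl[F(-\beta)+F(0)\bigr]-\bigl[F(-\beta)+F(\alpha-\beta)\bigr]+\bigl[F(\alpha-\beta)+F(0)\bigr]
\]
has modulus at most $3C/\alpha$. As $\alpha$ is arbitrarily large, $F(0)=0$. This contradiction proves Theorem \ref{thm:main}.\qed

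\section{Atomic potentials: proof of Theorem \ref{thm:atoms}}\label{sec:atoms}

Let $\Omega$ be a period cell and put
\[
v(s)=\frac1{|\Omega|}\int_{\R^2}W(x)e^{-isx_1}\,dx .
\]
This is a non-zero, even, entire function. It decreases rapidly on $\R$ and satisfies $|v(z)|\le Ce^{r_0|\operatorname{Im}z|}$, with $r_0<2\pi/3$. For $m\ne0$ we have $V_m=\chi(m)v(|m|)$. In the triangular case $\chi=1$. In the honeycomb case $\chi(m)=2\cos(d\operatorname{Re}m)$, which equals $2$ if $3$ divides $|m|^2$ and $-1$ otherwise. In both cases $V_m$ depends only on $|m|$.

We recall three standard facts about a non-zero entire function with $|f(z)|\le Ce^{r_0|\operatorname{Im}z|}$; see \cite[Chapters I and III]{Ko}. First, $\log|f(s)|/(1+s^2)$ is integrable on $\R$. Second, for $y\ne0$,
\begin{equation}\label{poisson}
\log|f(x+iy)|\le r_0|y|+\frac1\pi\int_\R\frac{|y|\,\log|f(s)|}{(s-x)^2+y^2}\,ds .
\end{equation}
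Third, by Jensen's formula, the number $n(s)$ of zeros in $|z|\le s$ satisfies
\[
\int_1^Ln(s)\,\frac{ds}s\le \frac{2r_0}\pi\,L+O(1).
\]
Since $2r_0/\pi<4/3$, it follows that
\begin{equation}\label{sample}
f\text{ does not vanish identically on }\Z\setminus h\Z,\quad\text{for any integer }h\ge3 .
\end{equation}

\subsection{Verification of (A2)}
Let $n\notin\UU$ be primitive with $|n|$ rational. Then $h=|n|$ is an integer. Also $h\ge3$, because the vectors of length $2$ in $\Lambda^*$ are not primitive. Since $V_{an}=V_{ah}$, \eqref{sample} gives
\[
Q_1-Q_n=\sum_{a\in\Z\setminus h\Z}V_a^2>0 .
\]

\subsection{Construction of the weight}
Multiplying $W$ by a constant, we may assume that
\[
v_*(s)=\max_{s'\ge s}\,(1+s')^3|v(s')|\le1\qquad(s\geq0).
\]
The function $v_*$ is positive, continuous and non-increasing. For every $c>0$ the product $e^{cs}v_*(s)$ is unbounded, since otherwise $W$ would be real-analytic.

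Put $s_0=0$ and $\omega(0)=0$. Given $s_i$, continue $\omega$ linearly with slope $2^{-i-1}$ up to the first point $s_{i+1}$ at which
\[
\omega+\log v_*=1-2^{-i-1}.
\]
Such a point exists. At $s_i$ the left side is at most $1-2^{-i}$, so $s_{i+1}\ge s_i+1$. Thus $\omega$ is defined on $[0,\infty)$ and determines a weight $g$. Since $\omega+\log v_*\le1$, we have $|v|\le3g$ on $\R$. For $i\ge1$, let $s_i'\ge s_i$ attain the maximum defining $v_*(s_i)$. Then
\[
(1+s_i')^3|v(s_i')|\ge e^{-\omega(s_i)}\ge e^{-\omega(s_i')},\qquad\text{that is,}\quad |v(s_i')|\ge g(s_i').
\]

\subsection{Verification of (A1)}
The upper bound in (A1) has just been proved. It remains to move the points $s_i'$ to integers prime to $3$. Choose $t_i\in3\Z$ with $0\le s_i'-t_i<3$, and set
\[
f_i(z)=v(t_i+z)/g(t_i).
\]
By \eqref{W1}, for real $s$ we have $|f_i(s)|\le3/g(s)$ and $\limsup_i|f_i(s)|\le3$. Since $1\le1/g\le3/|v|$, the function $\log(1/g(s))/(1+s^2)$ is integrable. So \eqref{poisson} bounds the $f_i$ locally uniformly on $\C$, and a subsequence converges to an entire function $f$. By \eqref{poisson} and Fatou's lemma, $|f(z)|\le3e^{r_0|\operatorname{Im}z|}$. By the choice of $s_i'$, $\max_{[0,3]}|f|\ge1$.

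Now \eqref{sample} provides an integer $a$, not divisible by $3$, with $f(a)\ne0$. Along the subsequence,
\[
|V_{t_i+a}|/g(t_i+a)\to|f(a)|>0 .
\]
This proves (A1), and Theorem \ref{thm:atoms} follows from Theorem \ref{thm:main}.\qed

\appendix
\section{Absence of Dirac eigenvalues below a given energy}\label{sec:none}

\begin{theorem}\label{thm:none}
For every $E\ge1$ there are honeycomb lattice potentials $V$, arbitrarily small in $C^\infty$ and with $V_{1,1}\ne0$, such that every $L^2_K$-eigenvalue of $-\Delta+V$ below $E$ has multiplicity three. None of these is a Dirac eigenvalue.
\end{theorem}

\begin{proof}
Let $l_1=K,l_2,\dots,l_J$ represent the $R$-orbits in $\{l\in\LL:|l|^2\le E+1\}$. Put
\[
\phi_{i,\sigma}=\frac1{\sqrt3}\sum_{a=0}^2\sigma^{-a}\delta_{R^al_i},\qquad U^m(x)=\sum_{u\in\UU}e^{i(um)\cdot x}\quad(m\in\Lambda^*\setminus\{0\}).
\]
Since $\LL\cap(-\LL)=\emptyset$, the $l_i$ lie in distinct $\UU$-orbits, and so do the vectors $m_i=l_i-Rl_i$. Note that $m_1\in\UU$. For a real symmetric matrix $A$ commuting with $\cR$,
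\begin{equation}\label{three}
\langle\phi_{i,1},A\phi_{i,1}\rangle-\langle\phi_{i,\tau},A\phi_{i,\tau}\rangle=3A_{l_i,Rl_i}.
\end{equation}
We consider the potentials
\[
V=\delta\,U^\nu+s\,U^{\nu+1}+\sum_{i=1}^Jy_i\,U^{m_i},\qquad \nu\in3\Lambda^*,\quad |\nu|>1+2\max|l_i| ,
\]
with real parameters $\delta,s,y_i$. For these, $V_{1,1}=y_1$.

\emph{Step 1: $s=0$ and $y=0$.} At first order in $\delta$, no two frequencies in $\{|l|^2\le E+1\}$ are coupled. At second order only diagonal terms occur, because $u\nu+u'\nu$ is zero or has length at least $|\nu|$. The coefficient of $\delta^2$ at $l_i$ is
\[
-\sum_{u\in\UU}\frac1{|\nu|^2+2\,l_i\cdot u\nu}=-c\sum_{a\in\Z}b^{6|a|}\cos(6a\vartheta_i).
\]
Here $\vartheta_i$ is the angle between $l_i$ and $\nu$, while $c>0$ and $0<b<1$ depend only on $|l_i|$ and $|\nu|$. The last sum is a Poisson kernel, hence a strictly increasing function of $\cos6\vartheta_i$. If $\nu$ avoids finitely many directions, these coefficients are therefore distinct for distinct $l_i$ of equal length. Fix such a $\nu$.

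By analytic perturbation theory \cite[Chapters II and VII]{Ka}, for small $\delta\ne0$ the $J$ lowest eigenvalues $\mu_{i,\sigma}$ on $L^2_{K,\sigma}$ are simple. They are ordered in the same way for each $\sigma$, and have unit eigenvectors $\phi_{i,\sigma}+O(\delta)$. All other eigenvalues exceed $E$.

Translation by $d=4\pi/3$ preserves $U^\nu$ and multiplies $\delta_l$ by $e^{id\operatorname{Re}l}$. The ratio $e^{id\operatorname{Re}(Rl-l)}$ is the same primitive cube root of unity for all $l\in\LL$. So this translation permutes the three spaces $L^2_{K,\sigma}$ cyclically, and
\[
f_i:=\mu_{i,1}-\mu_{i,\tau}=0,\qquad i=1,\dots,J .
\]

\emph{Step 2: varying $s$ and $y$.} For fixed small $\delta\ne0$, the map $f=(f_i)$ is smooth in $(s,y)$ near $0$. First-order perturbation theory and \eqref{three} give, at $(s,y)=0$,
\[
\partial_yf=3I+O(\delta),\qquad \partial_sf=O(\delta).
\]
The lowest eigenvector in $L^2_{K,\sigma}$ is $\phi_{1,\sigma}-\delta\,\Gamma U^\nu\phi_{1,\sigma}+O(\delta^2)$, where $\Gamma$ is the reduced resolvent of $-\Delta$ at $|K|^2$. Hence
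\[
\partial_sf_1=-3\delta A_{K,RK}+O(\delta^2),\qquad A=U^{\nu+1}\Gamma U^\nu+U^\nu\Gamma U^{\nu+1}.
\]
All three factors have non-negative matrix entries, and $K-RK=m_1(\nu+1)-m_1\nu$. So $A_{K,RK}>0$.

The implicit function theorem gives a solution $y(s)$ of $f=0$ with $y(0)=0$ and
\[
y_1'(0)=\delta A_{K,RK}+O(\delta^2)\ne0 .
\]
For small $s\ne0$ the resulting potential has $V_{1,1}\ne0$. Its $J$ lowest eigenvalues are simple in each space $L^2_{K,\sigma}$ and are the same in all three.
\end{proof}

\end{document}
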